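\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Property (U) without torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 20F06, 22D55}
\keywords{Property (U), relatively hyperbolic group, small cancellation, uniform Kazhdan constant}

\begin{abstract}
We show that every finitely generated non-elementary relatively hyperbolic group has an infinite quotient with property (U) of Osin and Sonkin. The quotient can be chosen to have property (T), to contain any prescribed countable group, and to be torsion-free if the two given groups are. Mapping class groups also have infinite quotients with property (U), but some acylindrically hyperbolic groups have none.
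\end{abstract}

\maketitle

\section{Introduction}

Write $|g|_Y$ for the word length of a group element $g$ with respect to a set $Y$. Following Osin and Sonkin \cite{OS}, a group $Q$ with a finite generating set $X$ is said to have \emph{property (U)} if, for some constant $C$, all generating sets $Y$ of $Q$ satisfy
\begin{equation}\label{eqU}
\min_{t\in Q}\ \max_{x\in X}\ |t^{-1}xt|_Y\le C .
\end{equation}
The choice of $X$ affects only the value of $C$.

The main theorem of \cite{OS} provides an infinite quotient with property (U) for each non-elementary torsion-free hyperbolic group. These quotients have finite exponent. The exponent enters the estimate for $C$, and the authors point out that their method cannot do without it. We know of no other infinite examples in the literature. Here we show that property (U) requires neither torsion nor an identity, and in fact puts no restriction on countable subgroups.

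\begin{thm}\label{main}
Let $G$ be a finitely generated non-elementary relatively hyperbolic group and let $H$ be a countable group. Then $G$ has an infinite quotient $Q$ that has properties (U) and (T) and contains a copy of $H$. If $G$ and $H$ are torsion-free, then $Q$ can be chosen torsion-free.
\end{thm}

The assumption on $G$ means that it is not virtually cyclic and is hyperbolic relative to finitely many proper subgroups. In particular, hyperbolic groups with torsion are allowed.

Property (U) was introduced to study Kazhdan constants. For a finite set $Y\subseteq Q$, let $\varkappa(Q,Y)$ be the infimum of $\max_{y\in Y}\|\pi(y)\xi-\xi\|$ over all unitary representations $\pi$ without nonzero invariant vectors and all unit vectors $\xi$. Let $\varkappa(Q)$ be the infimum of $\varkappa(Q,Y)$ over finite generating sets. Lubotzky \cite{Lub} asked if property (T) forces $\varkappa(Q)>0$. It does not \cite{GZ}. Indeed, $\varkappa$ vanishes for all infinite hyperbolic groups \cite{Osi02} and all infinite finitely generated linear groups \cite{LY,GLY}. On the other hand, (U) and (T) together give $\varkappa(Q)>0$ \cite{OS}, so the groups in Theorem \ref{main} are uniformly Kazhdan. Property (U) gives the same uniformity for every isometric action on every metric space: if a generating set moves some point by at most $\varepsilon$, then $X$ moves some point by at most $C\varepsilon$.

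For the groups treated in \cite{OS} our construction yields the following.

\begin{cor}\label{tarski}
Every non-elementary torsion-free hyperbolic group has a non-abelian torsion-free quotient $Q$ with property (T) in which \eqref{eqU} holds, with one constant $C$, for all non-commuting pairs $Y=\{a,b\}$. In particular, $\varkappa(Q,\{a,b\})$ is bounded away from zero on non-commuting pairs.
\end{cor}

Both statements come from a result on acylindrical actions. Say that an action on a hyperbolic space has \emph{short loxodromics} if there is $s_0$ such that, whenever a finite set $Y$ generates a non-elementary subgroup, some loxodromic element $g$ satisfies $|g|_Y\le s_0$.

\begin{thm}\label{general}
Let $G$ be a group with a finite generating set $X$ and without nontrivial finite normal subgroups. Suppose that $G$ has a non-elementary, cobounded, acylindrical action with short loxodromics on a hyperbolic geodesic space. Let $\Lambda_1,\dots,\Lambda_l$ be finitely generated non-elementary subgroups, none of which normalizes a nontrivial finite subgroup of $G$. Then $G$ has an infinite quotient $Q$ with property (U) such that:
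\begin{enumerate}
\item[(a)] every elliptic subgroup of $G$ maps injectively to $Q$, and every finite subgroup of $Q$ is the image of a finite subgroup of $G$;
\item[(b)] every $\Lambda_i$ maps onto $Q$;
\item[(c)] for some $C$, inequality \eqref{eqU} holds for every finite $Y\subseteq Q$, unless $\langle Y\rangle$ is virtually cyclic, or normalizes a nontrivial finite subgroup, or is the image of an elliptic subgroup of $G$.
\end{enumerate}
\end{thm}

\begin{cor}\label{mcg}
The mapping class group of an orientable surface of genus $g$ with $p$ punctures, $3g+p\ge5$, has an infinite quotient with property (U).
\end{cor}

It is natural to expect that Theorem \ref{main} holds for all acylindrically hyperbolic groups. Examples of Minasyan and Osin \cite{MO} lead quickly to a counterexample, so the assumption on short loxodromics cannot be dropped.

\begin{prop}\label{sharp}
There is a finitely generated acylindrically hyperbolic group none of whose infinite quotients has property (U).
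\end{prop}

As in \cite{OS}, and in Ol'shanskii's construction of Tarski monsters \cite{Ols}, we impose infinitely many relations that express $X$ through pairs of elements. In place of graded diagrams we use the rescaling and cone-off method that Delzant and Gromov \cite{DG} and Coulon \cite{C14,C16} developed for periodic quotients. The idea of following a finite set back through such a sequence of quotients, until its displacement becomes large, is taken from Coulon and Steenbock \cite{CSt}. Words of bounded length that satisfy small cancellation in a fixed torsion-free hyperbolic group are studied in \cite{KS}.

In \cite{OS}, an arbitrary pair of generators is brought to a standard form by using powers whose exponents are bounded only because the group is periodic. We avoid this step. At every stage of the construction, a set of small displacement yields words of uniformly bounded length that generate \emph{maximal} cyclic subgroups. Such a subgroup is determined by a long segment of its axis, so relations can be imposed for all these words at once. No power is ever killed. Translation lengths therefore tend to zero, and we work with a form of acylindricity that does not depend on a lower bound for them.

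Our construction does not settle the following question from \cite{OS}.

\begin{que}
Can an infinite residually finite group be uniformly Kazhdan?
\end{que}

\section{The Delzant--Gromov--Coulon construction}

All actions are isometric, and hyperbolicity is defined by the four point inequality. A set $S$ \emph{moves a point $p$ by at most $r$} if $d(p,sp)\le r$ for all $s\in S$. We put
$$S_r(p,p')=\{g : d(p,gp)\le r,\ d(p',gp')\le r\}.$$
An action is \emph{acylindrical} if for every $r$ there are $D$ and $N$ such that $|S_r(p,p')|\le N$ whenever $d(p,p')\ge D$. An element $g$ is \emph{loxodromic} if its stable translation length $\|g\|$ is positive. In that case $E(g)$ and $E^+(g)$ denote the setwise and pointwise stabilizers of its pair of fixed points at infinity. A subgroup is \emph{elliptic} if it has bounded orbits. For an acylindrical action on a hyperbolic space, every subgroup is elliptic, virtually cyclic or non-elementary \cite[Theorem 1.1]{Osi16}, and the lengths $\|g\|$ of loxodromic elements are bounded away from zero \cite[Lemma 2.2]{Bow}.

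Let $G$ act on a $\delta'$-hyperbolic geodesic space $(M,d)$, where $\delta'>0$. Each loxodromic element $g$ has a \emph{cylinder} $Z_g$. This is a strongly quasi-convex set with stabilizer $E(g)$, whose Hausdorff distance from an axis of $g$ is at most an absolute multiple of $\delta'$ \cite[Definition 3.12, Lemma 3.13]{C16}. Let $\cR$ be a conjugation-invariant set of loxodromic elements with $E(R)=\langle R\rangle$ for all $R\in\cR$. Let $\Delta(\cR)$ be the supremum of the diameters of the intersections of the $5\delta'$-neighborhoods of $Z_R$ and $Z_{R'}$, over $R,R'\in\cR$ with $\langle R\rangle\ne\langle R'\rangle$.

The \emph{cone-off} $(\dot M,\dot d)$ is obtained by attaching a hyperbolic cone of radius $\rho$ to each of these cylinders. Put
$$\mu(t)=2\operatorname{arsinh}\Big(\sinh\rho\,\sin\big(\tfrac12\min\{\pi,\,t/\sinh\rho\}\big)\Big).$$
This function is concave and non-decreasing, and $\mu(2)\ge1$ for $\rho\ge1$. The $\dot d$-distance between two points of $M$ is the infimum of the costs of finite chains in $M$ joining them. A step from $p$ to $p'$ costs $d(p,p')$. If both points lie in one of the cylinders, it may instead be charged $\mu(t)$, where $t\ge d(p,p')$ is their distance in the path metric of the cylinder. For $p,p'\in M$ we have $\mu(d(p,p'))\le\dot d(p,p')\le d(p,p')$, and hence
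\begin{equation}\label{sinh}
d(p,p')\le\pi\sinh\big(\dot d(p,p')/2\big)\qquad\text{if }\ \dot d(p,p')<2\rho .
\end{equation}
See \cite[Sections 4 and 5]{C14}. Finally, put $\bar G=G/\langle\!\langle\cR\rangle\!\rangle$ and $\bar M=\dot M/\langle\!\langle\cR\rangle\!\rangle$, and let $\bar d$ be the quotient metric. Bars also denote images of points and elements.

We use the small cancellation theorem of \cite{DG,C14} in the following form. For arbitrary actions and arbitrary families of relations, see \cite[Section 5.1]{C16}, \cite{CG} or \cite[Theorem A.3]{CSe}.

\begin{lem}\label{SC}
There are absolute positive constants $\delta_0,\Delta_0\le1$ and $\delta_1,\rho_0\ge1$ with the following property. Suppose that $\rho\ge\rho_0$, $\delta'\le\delta_0$, $\Delta(\cR)\le\Delta_0$, and $\|R\|\ge100\pi\sinh\rho$ for all $R\in\cR$. Then:
\begin{enumerate}
\item $\bar M$ is a $\delta_1$-hyperbolic length space;
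\item for every $p\in M$, the projection maps the ball of radius $\rho/20$ about $p$ in $\dot M$ isometrically onto the ball of the same radius about $\bar p$;
\item $\dot d(p,gp)\ge\rho/20$ for all $p\in M$ and all $g\in\langle\!\langle\cR\rangle\!\rangle\setminus\{1\}$.
\end{enumerate}
\end{lem}

To return to geodesic spaces, let $(M',d')$ be the graph whose vertices are the points of $\bar M$, with an edge between any two points at distance at most $1$. On vertices, $\bar d\le d'\le\bar d+1$. Thus $M'$ is $\delta$-hyperbolic for an absolute constant $\delta$, which we fix for the rest of the paper. \emph{The constants implicit in $O(\cdot)$ are absolute.}

We now list the facts about a $\delta$-hyperbolic geodesic space that we need. A \emph{line} is a $(1,O(1))$-quasi-isometric embedding of $\mathbb R$, the additive constant being fixed so that any two points at infinity are joined by a line. An \emph{axis} of a loxodromic element is a line from its repelling to its attracting point. Lines $\gamma,\gamma'$ \emph{overlap along an interval $I$} if $d(\gamma(t),\gamma'(\sigma(t)))\le c_0$ for all $t\in I$ and some isometry $\sigma$ of $\mathbb R$. Here $c_0$ is a sufficiently large absolute constant. Facts (H1)--(H4) are standard consequences of tree approximation (see \cite{CDP}), and (H5) is proved in \cite[Section 5]{BF}.

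\begin{itemize}
\item[(H1)] Let $\gamma$ be an axis of $g$. Each $h\in E^+(g)$ satisfies $d(h\gamma(t),\gamma(t+\tau(h)))=O(1)$ for all $t$, where $\tau(h)=\pm\|h\|$. The function $\tau$ is a homogeneous quasimorphism of defect $O(1)$. If $\|g\|\ge1$, then $d(p,\gamma)=O(d(p,gp))$ for every point $p$.

\item[(H2)] Suppose that $g$ moves both ends of a geodesic $\gamma$ by at most $r$. Then it moves every point of $\gamma$ by $O(r+1)$. If $\gamma$ is longer than a suitable $O(r+1)$, there is a \emph{shift} $\tau\in[-r,r]$ such that $d(g\gamma(t),\gamma(t+\tau))=O(1)$ outside the $O(r+1)$-neighborhood of the ends. The shift is $O(1)$ unless $g$ is loxodromic.

\item[(H3)] If points $\gamma(a),\gamma(b)$ of a line $\gamma$ lie within distance $r$ of a line $\gamma'$, then the lines overlap along an interval of length at least $|a-b|-O(r+1)$.

\item[(H4)] Let $(p_j)_{j\in\mathbb Z}$ be points whose Gromov products $(p_{j-1},p_{j+1})_{p_j}$ are at most $r$, and let all $d(p_j,p_{j+1})$ exceed a suitable $O(r+1)$. Then there are a line $\gamma$ and an increasing sequence $(t_j)$ with $d(p_j,\gamma(t_j))=O(r+1)$.

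\item[(H5)] There is an absolute constant $L_0\ge3$ such that every finite set $Y$ of isometries either moves some point by at most $L_0$, or admits an element $g$ with $|g|_Y\le2$ and $\|g\|\ge1$.
\end{itemize}

We also use the stability of local quasi-geodesics, and the fact that an elliptic group moves some point by $O(1)$.

\section{Tame actions}

In this section all actions are on $\delta$-hyperbolic geodesic spaces. Fix an integer $N\ge1$. Call a subgroup \emph{narrow} if either it has order at most $N$, or it contains a loxodromic element and maps onto $\mathbb Z$ with kernel of order at most $N$. Subgroups of narrow groups are narrow. In a narrow group the elements of finite order form a subgroup of order at most $N$. Every other element $g$ is loxodromic, and the whole group lies in $E^+(g)$. Consider the condition
$$\cN(r,D):\qquad \langle S_r(p,p')\rangle\ \text{ is narrow whenever }\ d(p,p')\ge D .$$
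The first lemma shows that it suffices to check this condition at a single scale.

\begin{lem}\label{scales}
There are an absolute constant $c$ and a constant $K=K(N)$ such that $\cN(c,D)$ implies the following.
\begin{enumerate}
\item $E^+(g)$ is narrow for every loxodromic element $g$.
\item $\cN(r,Kr+K+D)$ holds for all $r\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\tau$ be as in (H1) and let $\Sigma=\{h\in E^+(g):|\tau(h)|\le c_1\}$. Here $c_1$ is an absolute constant such that $|\tau(h)-\tau(h')|\le1$ implies $h^{-1}h'\in\Sigma$. For large $c$, the set $\Sigma$ moves every point of the axis by at most $c$, so it generates a narrow group. A narrow group has only finitely many elements of bounded translation length. Thus $\Sigma$ is finite, and bounded sets have finite preimages under $\tau$. It follows that $\langle g\rangle$ has finite index in $E^+(g)$. A homogeneous quasimorphism of a virtually cyclic group is a homomorphism. So $\tau$ has infinite cyclic image, and its kernel is a finite subgroup of $\langle\Sigma\rangle$, hence of order at most $N$.

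(2) Let $d(p,p')\ge K(r+1)+D$ and $S=S_r(p,p')$. Let $[p_1,p_1']$ be the middle subsegment of $[p,p']$ of length $D$, and let $W$ be the narrow group $\langle S_c(p_1,p_1')\rangle$. For $0\le j\le N$ put
$$T_j=\big\langle\, w[s,s']w^{-1} : s,s'\in S,\ |w|_S\le j\,\big\rangle .$$
If $K$ is large in terms of $N$, then by (H2) every $w$ with $|w|_S\le N$ acts as a shift, up to an error $O(1)$, on the part of $[p,p']$ within distance $K(r+1)/4$ of $[p_1,p_1']$. Each generator of $T_N$ is a product of six such elements whose shifts cancel up to $O(1)$. Hence, for a large absolute $c$, the group $W$ contains $T_N$. By (H2) it also contains all non-loxodromic elements of $S$.

Suppose that $T_N$ is infinite. Then one of its generators is loxodromic, and therefore so is some $z=[s,s']$. For $s''\in S$, both $z$ and $s''z(s'')^{-1}$ lie in $W$, so $s''\in E(z)$. If $s''$ is loxodromic, this forces $s''\in E^+(z)$. Otherwise $s''\in W\le E^+(z)$. Thus $\langle S\rangle$ is narrow by (1).

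Suppose that $T_N$ is finite. Then $|T_N|\le N$, so $T_j=T_{j+1}$ for some $j<N$. The subgroup $T_j$ is normal in $\langle S\rangle$, with abelian quotient. If $g\in S$ is loxodromic and $s\in S$, all conjugates $g^{-i}sg^i$ lie in the finite set $sT_j$. So $s$ commutes with a nontrivial power of $g$, and $S\subseteq E^+(g)$. If $S$ has no loxodromic element, then $S\subseteq W$.
\end{proof}

\begin{lem}\label{acyl}
Every acylindrical action satisfies $\cN(c,D)$ for some $N$ and $D$.
\end{lem}

\begin{proof}
Take an absolute constant $c'$ much larger than $c$. Choose $N$ and $D_0$ so that $|S_{c'}(p,p')|\le N$ whenever $d(p,p')\ge D_0$. The set $\Sigma$ in the previous proof then has at most $N$ elements, and that proof shows that all groups $E^+(g)$ are narrow.

Let $S=S_c(p,p')$, where $d(p,p')$ is large in terms of $N$ and $D_0$. Let $[p_1,p_1']$ be the middle subsegment of $[p,p']$ of length $D_0$. If the ball of radius $N$ in $\langle S\rangle$ contains no loxodromic element, then it lies in $S_{c'}(p_1,p_1')$ by (H2). It thus has at most $N$ elements, which forces $|\langle S\rangle|\le N$. If the ball contains a loxodromic element $z$, then for each $s\in S$ the elements $z^{-i}sz^i$, $0\le i\le N$, lie in $S_{c'}(p_1,p_1')$. Two of them coincide, so $S\subseteq E^+(z)$.
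\end{proof}

In Section 4 we will choose constants $A$ and $\rho$ depending only on $N$. Let a group generated by $X=\{x_1,\dots,x_m\}$ act on a space $M$ with base point $o$. Call the action \emph{tame} if
\begin{itemize}
\item[(T1)] $\cN(r,Kr+A)$ holds for all $r\ge0$;
\item[(T2)] every point lies within distance $\rho+3$ of the orbit of $o$;
\item[(T3)] $X$ moves $o$ by at most $2$.
\end{itemize}
By Lemmas \ref{scales} and \ref{acyl}, a cobounded acylindrical action becomes tame, for a suitable $N$, once the metric is multiplied by a small enough number.

For the rest of the section the action is tame. The elements of finite order in $E^+(g)$ then form a normal subgroup $F(g)$ of the virtually cyclic group $E(g)$, and $|F(g)|\le N$. We write $O_L(1)$ for a quantity bounded in terms of $L$, $N$ and $A$. \emph{None of the constants below depends on the particular tame action.}

Let $L\ge2$. An element $u$ is \emph{$L$-bounded} if $\|u\|\ge1$ and $d(o,uo)\le L$. A word
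$$w=a\,u_1^{e_1}\cdots u_k^{e_k},\qquad k\ge1,$$
is \emph{admissible} if $d(o,ao)\le L$, all $u_j$ are $L$-bounded, $u_{j+1}\notin E(u_j)$ for $j<k$, and $au_1a^{-1}\notin E(u_k)$. Extend $u_j$ and $e_j$ periodically to $j\in\mathbb Z$. Put $g_j=au_1^{e_1}\cdots u_{j-1}^{e_{j-1}}$ for $1\le j\le k$, extend by $g_{j+k}=wg_j$, and let $z_j=g_ju_jg_j^{-1}$. Admissibility gives $E(z_j)\ne E(z_{j+1})$ for all $j$. For a second word $w'$ we use the same notation with primes.

\begin{lem}\label{blocks}
There is an integer $q=q(L,N,A)\ge2$ such that the following holds for admissible words $w,w'$ all of whose exponents are at least $q$.
\begin{enumerate}
\item $\|w\|\ge\frac12(e_1+\dots+e_k)$. The domain of an axis $\gamma$ of $w$ splits into consecutive intervals $I_j=[t_j,t_{j+1}]$, called \emph{blocks}, such that $d(\gamma(t_j),g_jo)=O_L(1)$ and $|I_j|\le2Le_j$.

\item Suppose that $\gamma$ and $h\gamma'$ overlap along an interval containing $I_{j-1}\cup I_j\cup I_{j+1}$. Then $I_j$ is \emph{matched} with a block $I'_{j'}$ in the following sense: the overlap identifies their endpoints up to $O_L(1)$, and
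$$E(z_j)=hE(z'_{j'})h^{-1},\qquad \big|\,e_j\|u_j\|-e'_{j'}\|u'_{j'}\|\,\big|<q .$$
If two adjacent blocks are matched, their partners are adjacent.

\item If moreover $w=w'$, and $I_j,I_{j+1}$ are matched with $I_{j+ik},I_{j+1+ik}$ respectively, then $hw^i\in F(z_j)\cap F(z_{j+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds $O_L(1)$ in this proof do not depend on $q$, which is chosen last.

(1) Let $p_j=g_jo$. The point $p_{j+1}$ lies within distance $L$ of $z_j^{e_j}p_j$. By (H1), both $p_j$ and $p_{j+1}$ are $O(L)$-close to an axis of $z_j$. Hence $d(p_j,p_{j+1})=e_j\|u_j\|+O(L)$, and $z_j$ moves every point of $[p_j,p_{j+1}]$ by $O(L)$. Consequently $z_{j-1}$ and $z_j$ both move by $O(L)$ the ends of a segment of length $(p_{j-1},p_{j+1})_{p_j}$. They do not generate a narrow group, so this Gromov product is $O_L(1)$ by (T1).

For large $q$, (H4) gives a line $\gamma$ and blocks $I_j$ of length $e_j\|u_j\|+O_L(1)$. The element $z_j$ moves every point of $\gamma(I_j)$ by $O_L(1)$. Since $wp_j=p_{j+k}$, we get $\|w\|\ge\sum_{j=1}^k(e_j-O_L(1))$, and $\gamma$ is an axis of $w$. This gives (1) for large $q$. Any other axis is $O(1)$-close to $\gamma$.

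(2) Let $I$ be the interval of overlap. Use the isometry $\sigma$ to regard the blocks of $\gamma'$ as intervals in the domain of $\gamma$. By (T1), there is $b=O_L(1)$ such that $|I\cap I_i\cap I'_{i'}|\ge b$ implies $E(z_i)=hE(z'_{i'})h^{-1}$. Adjacent blocks have different groups $E(\cdot)$. So, inside $I$, a block of one line cannot meet each of two adjacent blocks of the other line in length at least $b$.

Take $q$ so large that all blocks are longer than $10b$. Let $I'_{j'}$ contain the midpoint of $I_j$, so that $|I_j\cap I'_{j'}|\ge5b$. If $I'_{j'}$ stopped short of an end of $I_j$ by at least $b$, then $I_j$ would meet a neighbor of $I'_{j'}$ in length at least $b$. If it extended beyond that end by at least $b$, then it would meet $I_{j-1}$ or $I_{j+1}$ in length at least $b$. Both cases are excluded, so the endpoints agree up to $b$. The remaining assertions follow for large $q$.

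(3) The element $f=hw^i$ moves $p_j$, $p_{j+1}$ and $p_{j+2}$ by $O_L(1)$. For large $q$, (T1) shows that $\langle f,z_j\rangle$ and $\langle f,z_{j+1}\rangle$ are narrow. Thus $f\in E^+(z_j)\cap E^+(z_{j+1})$. It is not loxodromic, because $E(z_j)\ne E(z_{j+1})$, so it has finite order.
\end{proof}

Call a loxodromic element $u$ \emph{primitive} if $E^+(u)=\langle u\rangle$. A pair $(u,v)$ is \emph{$L$-good} if $u$ and $v$ are primitive and $L$-bounded, and $E(u)\ne E(v)$.

\begin{lem}\label{good}
For every $L_1\ge2$ there are $L$ and $C_1$ with the following property. Let a set $Y$ move $o$ by at most $L_1$ and contain an element $u$ with $\|u\|\ge1$. Suppose that $\langle Y\rangle$ is not virtually cyclic and normalizes no nontrivial finite subgroup. Then there is an $L$-good pair of elements of $Y$-length at most $C_1$.
\end{lem}

\begin{proof}
If $F(u)\ne1$, choose $y\in Y$ that does not normalize $F(u)$. Then $y\notin E(u)$. If $F(u)=1$, choose any $y\in Y\setminus E(u)$. The word $w=yu^q$, with $q=q(L_1,N,A)$, is admissible, and $z_0=u$, $z_1=yuy^{-1}$. For $h\in E^+(w)$, the lines $\gamma$ and $h\gamma$ overlap along $\mathbb R$ with the same orientation. By Lemma \ref{blocks},
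$$hw^i\in F(u)\cap yF(u)y^{-1}\quad\text{for some } i\in\mathbb Z .$$
If $F(u)=1$, this says that $w$ is primitive. If $h\in F(w)$, then $i=0$, since otherwise $hw^i$ has infinite order. So in the case $F(u)\ne1$ the group $F(w)$ is a proper subgroup of $F(u)$.

We have $\|w\|\ge1$ and $d(o,wo)\le(q+1)L_1$. Thus we may repeat the argument with $w$ in place of $u$ and with a larger $L_1$. After at most $N$ steps we reach a primitive element $u$. The required pair is $(u,yuy^{-1})$, where $y\in Y\setminus E(u)$.
\end{proof}

We can now define the relations. Fix $L$, let $q=q(L,N,A)$, and let $n\ge3$. Two $L$-good pairs $(u,v)$ and $(u',v')$ are \emph{equivalent} if a single element conjugates $\{\langle u\rangle,\langle v\rangle\}$ to $\{\langle u'\rangle,\langle v'\rangle\}$. Choose one pair from each equivalence class. For every chosen pair and every $1\le i\le m$, put
\begin{equation}\label{rel}
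R_i(u,v)=x_i^{-1}\,u_1^{q(m+i)}\,u_2^{q(2m+i)}\cdots u_k^{q(km+i)} .
\end{equation}
Here the letters $u_j$ alternate between $u$ and $v$, the last one is $u_k=v$, and $k\in\{n,n+1\}$ is chosen so that $x_i^{-1}u_1x_i\notin E(v)$. This is possible because $x_i^{-1}ux_i$ and $x_i^{-1}vx_i$ do not both lie in $E(v)$. The words \eqref{rel} are admissible. Put $\beta=40Lqm$.

\begin{lem}\label{pieces}
Let $R,R'$ be words \eqref{rel}, with axes $\gamma,\gamma'$. Then $\|R\|\ge n^2/2$. If $\gamma$ and $h\gamma'$ overlap along an interval of length $\beta n$, then $R=R'$ and $h\in\langle R\rangle$. In particular, $E(R)=\langle R\rangle$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{blocks}(1), which also shows that blocks have length at most $4Lqmn$. So the overlap contains five consecutive blocks of $\gamma$, and the three middle ones are matched. Among them choose $I_j,I_{j+1}$ with $j\not\equiv0\pmod k$, and let $I'_{j'},I'_{j'\pm1}$ be their partners.

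The elements attached to two matched blocks are primitive, so they are conjugate up to inversion. They therefore have the same translation length, which is at least $1$. By Lemma \ref{blocks}(2), the exponents of matched blocks differ by less than $q$. Both are multiples of $q$, so they are equal.

An exponent in \eqref{rel} determines the index $i$ and the position of the block in the word. Hence $R$ and $R'$ have the same index $i$, and matched blocks occupy the same positions. Since $n\ge3$, the partner of $I_{j+1}$ is $I'_{j'+1}$, and $j'\not\equiv0\pmod{k'}$. Now $\{\langle z_j\rangle,\langle z_{j+1}\rangle\}$ is the conjugate of $\{\langle u\rangle,\langle v\rangle\}$ by $g_{j+1}$, and similarly for $R'$. So the two chosen pairs are equivalent, and hence equal. Thus $R=R'$. Since $F(z_j)=1$, Lemma \ref{blocks}(3) gives $h\in\langle R\rangle$.
\end{proof}

\section{The inductive step}

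Let $G$ act tamely on $(M,d)$, and let $\cR$ consist of all conjugates of the words \eqref{rel}. Put
$$\lambda=\frac{\Delta_0}{2\beta n},\qquad d_\lambda=\lambda d .$$
By Lemma \ref{pieces} and (H3), in the metric $d_\lambda$ we have $\Delta(\cR)\le\lambda(\beta n+O(1))$, and all elements of $\cR$ have translation length at least $\Delta_0n/(4\beta)$. We take $n$ so large, in terms of $L,N,m,A,\rho$, that Lemma \ref{SC} applies to $(M,d_\lambda)$ and that
\begin{equation}\label{lambda}
\lambda A\le1,\qquad\lambda(\rho+3)\le1 .
\end{equation}
Let $\dot M$, $\bar M$, $M'$ and $\bar G$ be constructed from $(M,d_\lambda)$ as in Section 2. For $g\in G$, the symbol $\|g\|$ still refers to $d$, while $\|\bar g\|$ refers to $M'$. By (T1) and \eqref{lambda},
\begin{equation}\label{rescaled}
(M,d_\lambda)\ \text{ satisfies }\ \cN(r,Kr+1)\ \text{ for all } r\ge0 .
\end{equation}
In this section we determine $A$ and impose finitely many lower bounds on $\rho$. They depend only on $N$, and not on $L$, $n$ or $\lambda$.

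\begin{lem}\label{lift}
\begin{enumerate}
\item If an element $\bar g\ne1$ moves a point of $\bar M$ by at most $r$, then this point lies within distance $r$ of the image of $M$.

\item Let $p\in M$ and $\bar d(\bar p,\bar g\bar p)\le\rho/100$. Then $\bar g$ has a unique preimage $g$ with $\dot d(p,gp)<\rho/40$, called its \emph{lift at $p$}. It satisfies $\dot d(p',gp')=\bar d(\bar p',\bar g\bar p')$ whenever $\dot d(p,p')\le\rho/100$.

\item If $\rho$ is large, every elliptic subgroup of $G$ maps isomorphically onto an elliptic subgroup of $\bar G$, and every finite subgroup of $\bar G$ is the image of a finite subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z\in\dot M$ represent the point, and suppose that $\dot d(z,M)>r$. Some preimage $g$ of $\bar g$ satisfies $\dot d(z,gz)<2\dot d(z,M)$. So $z$ and $gz$ lie in the interior of the same cone, say the cone over $Z_R$. Then $g\in E(R)=\langle R\rangle$, and $\bar g=1$.

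(2) Existence and the equality of distances follow from Lemma \ref{SC}(2). Uniqueness follows from Lemma \ref{SC}(3).

(3) An elliptic subgroup of $G$ moves a point of $M$ by $O(1)$, so it embeds by Lemma \ref{SC}(3). Its orbits remain bounded. A nontrivial finite subgroup of $\bar G$ moves a point by $O(1)$. By (1), it moves some $\bar p$ with $p\in M$ by $O(1)$. By the uniqueness in (2), lifting at $p$ is a homomorphism on this subgroup.
\end{proof}

The next lemma shows that short loxodromic elements survive, however small their translation length is. We will use it only for absolute values of $B$.

\begin{lem}\label{survive}
For every $B\ge1$ there is $P=P(B)$ such that the following holds if $\rho$ is large in terms of $B$ and $N$. Let $g\in G$ be loxodromic, with $\lambda\|g\|\le B$. Then $\|\bar g\|\ge\lambda\|g\|/P$, and every element of finite order in $E^+(\bar g)$ is the image of an element of $F(g)$.
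\end{lem}

\begin{proof}
Let $\gamma$ be an axis of $g$ in $(M,d)$. Suppose that it overlaps an axis $\gamma_R$ of some $R\in\cR$ along an interval of length $\ell$. By (H1) and (H3), $\gamma_R$ and $g\gamma_R$ overlap along an interval of length at least $\ell-\|g\|-O(1)$. For large $\rho$ we have $\|g\|<\|R\|$, so $g\notin\langle R\rangle$. Lemma \ref{pieces} gives $\ell\le\|g\|+\beta n+O(1)$, and therefore
\begin{equation}\label{short}
\lambda\ell\le B+O(1).
\end{equation}

Fix $s<t$ and define a function on $M$ by
$$f(p)=\tfrac12\big(d_\lambda(p,\gamma(s))-d_\lambda(p,\gamma(t))\big).$$
It is $1$-Lipschitz for $d_\lambda$. Up to an additive constant and an error $O(1)$, the number $f(p)/\lambda$ is the parameter of a nearest point projection of $p$ to $\gamma([s,t])$. If the projections of two points are farther apart than a suitable $O(1)$, a geodesic between these points passes $O(1)$-close to both projections. Hence, by (H3) and \eqref{short}, the oscillation of $f$ on each cylinder $Z_R$, $R\in\cR$, is at most $P_0=B+O(1)$. We may assume $P_0\ge2$. Since $\mu$ is concave and $\mu(P_0)\ge1$, any two points $p,p'$ of such a cylinder satisfy
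$$|f(p)-f(p')|\le\min\{d_\lambda(p,p'),P_0\}\le P_0\,\mu(d_\lambda(p,p')).$$
The description of $\dot d$ by chains now shows that $f$ is $P_0$-Lipschitz for $\dot d$. Thus
$$d_\lambda(\gamma(s),\gamma(t))/P_0\le\dot d(\gamma(s),\gamma(t))\le d_\lambda(\gamma(s),\gamma(t)).$$

By Lemma \ref{SC}(2), the map $t\mapsto\bar\gamma(t/\lambda)$ is a $(P_0,O(1))$-quasi-geodesic of $M'$ on every interval of length $\rho/100$. If $\rho$ is large in terms of $B$, it is a global quasi-geodesic, with constants depending only on $B$. As $g^j\gamma(0)$ is $O(1)$-close to $\gamma(j\|g\|)$ for all $j$, the first assertion follows.

Let $\bar h\in E^+(\bar g)$ have finite order. By (H1) and the stability of quasi-geodesics, it moves every point of $\bar\gamma$ by an amount bounded in terms of $B$. Put $p=\gamma(0)$ and $p'=\gamma(\rho/(200\lambda))$, and let $h$ be the lift of $\bar h$ at $p$. By Lemma \ref{lift}(2) and \eqref{sinh}, the set $\{g,h\}$ moves both $p$ and $p'$ by at most some $r=r(B)$ in the metric $d_\lambda$. If $\rho$ is large in terms of $K$ and $r$, then $\langle g,h\rangle$ is narrow by \eqref{rescaled}. If $h$ had infinite order, it would share a nontrivial power with $g$. This is impossible, since $\bar g$ has infinite order. So $h\in F(g)$.
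\end{proof}

\begin{lem}\label{tame}
There is $A=A(N)$ such that, if $\rho$ is large in terms of $N$, the action of $\bar G$ on $M'$ with base point $\bar o$ is tame.
\end{lem}

\begin{proof}
Every point of $\bar M$ is within distance $\rho$ of the image of $M$. So (T2) and (T3) follow from \eqref{lambda} and the inequality $d'\le\bar d+1$.

We claim that $\cN(c,D)$ holds in $M'$ for some $D=D(N)$. Let $S\ne\{1\}$ be the set of all elements that move two given points, at distance at least $D$, by at most $c$. Apply (H2) and Lemma \ref{lift}(1) to the ends of a subsegment of length $D$ of a geodesic between these points. We obtain points $\bar p,\bar p'$ in the image of $M$ such that $S$ moves both by at most $c_2$, and $|\bar d(\bar p,\bar p')-D|\le c_2$. Here $c_2\ge1$ is an absolute constant. Put
$$r=\pi\sinh(c_2/2),\qquad D=Kr+1+c_2,$$
and assume $\rho\ge100(D+c_2)$. By Lemma \ref{SC}(2), there are preimages $p,p'\in M$ with $\dot d(p,p')=\bar d(\bar p,\bar p')$. Then $d_\lambda(p,p')\ge Kr+1$.

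Let $\widetilde S$ be the set of lifts at $p$ of the elements of $S$. By Lemma \ref{lift}(2) and \eqref{sinh}, it moves $p$ and $p'$ by at most $r$ in the metric $d_\lambda$. So $\langle\widetilde S\rangle$ is narrow by \eqref{rescaled}. If this group is finite, then $|\langle S\rangle|\le N$. Otherwise $\widetilde S$ contains a loxodromic element $g$, and $\lambda\|g\|\le r$. By Lemma \ref{survive} with $B=r$, the element $\bar g$ is loxodromic. Hence $\langle\widetilde S\rangle\to\langle S\rangle$ has finite kernel, and $\langle S\rangle$ is narrow.

This proves the claim. Lemma \ref{scales} now gives (T1) with $A=K+D$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{general}]
The constants are chosen in the following order.
\begin{itemize}
\item Rescale the given space to be $\delta$-hyperbolic. Lemma \ref{acyl} gives $N$, which determines $K$, $A$ and $\rho$.
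\item Rescale again to get a tame action of $G_0=G$ on a space $M_0$. Let $s_0$ be the constant in the definition of short loxodromics. Choose an integer $j_0$ with $j_0\|g\|\ge1$ for all loxodromic $g\in G_0$.
\item Put $\Lambda_0=G$. For $0\le i\le l$, fix a finite generating set of $\Lambda_i$ containing an element of translation length at least $1$. Choose $L_1$ so that these sets move $o$ by at most $L_1$ and
$$L_1\ge\max\{s_0j_0L_0,\,c_3\}+2(\rho+3),$$
where $c_3$ is an absolute constant that appears below.
\item Let $L$ and $C_1$ be given by Lemma \ref{good}, and let $q=q(L,N,A)$. Each $\Lambda_i$ contains an $L$-good pair. Fix such a pair $(u_0,v_0)$ in $G$. The commutator $w_0=u_0^qv_0^qu_0^{-q}v_0^{-q}$ is loxodromic by Lemma \ref{blocks}.
\item Choose $n$ as in Section 4, and so large that $\{u_0,v_0,w_0\}$ moves $o$ by at most $1/\lambda$.
\end{itemize}
By Lemma \ref{tame}, we can iterate the construction of Section 4 with the same $L$ and $n$ at every step. We obtain tame actions of groups $G_{k+1}=\bar G_k$ on spaces $M_{k+1}=M_k'$. All base points are denoted by $o$. Let $Q$ be the direct limit of $G_0\to G_1\to\cdots$.

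Equivalent good pairs are conjugate up to order and inversion. So the relations \eqref{rel} give the following, with $C_2=qm(n+1)(n+2)$.
\begin{itemize}
\item[$(*)$] If $(u,v)$ is an $L$-good pair in $G_k$, then in $G_{k+1}$ some conjugate of the set $X$ consists of words of length at most $C_2$ in $u$ and $v$.
\end{itemize}
In particular, (b) holds. A finite subgroup of $Q$ lifts to a finite subgroup of some $G_k$, so (a) follows from Lemma \ref{lift}(3).

We turn to (c). Let $Y\subseteq Q$ be finite, and suppose that $\langle Y\rangle$ is of none of the three exceptional types. By a \emph{lift} of $Y$ we mean a finite subset of some $G_k$ that maps onto $Y$. By (a), the subgroup generated by a lift is not virtually cyclic and normalizes no nontrivial finite subgroup. If an element moves $o$ by $r$ in $M_k$, its image moves $o$ by at most $\lambda r+1\le r/2+1$ in $M_{k+1}$. Since $L_0\ge3$, there is a least $k$ such that some lift $Y_k\subseteq G_k$ moves some point of $M_k$ by at most $L_0$.

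We claim that there is $h\in G_k$ with $\|h\|\ge1$ such that $Y_k\cup\{h\}$ moves some point by at most $\max\{s_0j_0L_0,c_3\}$, and such that $|h|_{Y_k}\le C_3$, where $C_3$ does not depend on $Y$ or $k$.

If $k=0$, then $\langle Y_0\rangle$ is neither elliptic nor virtually cyclic, so it is non-elementary. Take a loxodromic element $g$ with $|g|_{Y_0}\le s_0$, and put $h=g^{j_0}$.

Let $k\ge1$. By Lemma \ref{lift}(1), the set $Y_k$ moves some point $\bar p$, with $p\in M_{k-1}$, by $O(1)$. Let $Y_{k-1}$ consist of the lifts at $p$ of the elements of $Y_k$. By \eqref{sinh}, it moves $p$ by at most $B/2$ in the metric $d_\lambda$, for an absolute constant $B$. By the minimality of $k$ and (H5), applied to the unscaled space $M_{k-1}$, there is $g$ with $|g|_{Y_{k-1}}\le2$ and $\|g\|\ge1$. Thus
$$\lambda\le\lambda\|g\|\le d_\lambda(p,gp)\le B .$$
Let $P=P(B)$ be given by Lemma \ref{survive}, and let $j$ be the least integer with $j\lambda\|g\|\ge P$. Put $h=\bar g^{\,j}$. Then $\|h\|\ge1$ and $|h|_{Y_k}\le2(P/\lambda+1)$. Moreover, (H1) gives
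$$d_\lambda(p,g^jp)\le j\lambda\|g\|+O(d_\lambda(p,gp))\le P+O(B).$$
Hence $Y_k\cup\{h\}$ moves $\bar p$ by at most an absolute constant $c_3$. The claim is proved.

By (T2), a conjugate of $Y_k\cup\{h\}$ moves $o$ by at most $L_1$. Lemma \ref{good} and $(*)$ now give \eqref{eqU} with $C=C_1C_2C_3$. This proves (c).

Every generating set of $Q$ contains a finite generating set. So, to see that $Q$ is infinite and has property (U), it remains to check that $Q$ itself is of none of the exceptional types. At every stage, $u_0$, $v_0$ and $w_0$ move $o$ by at most $1/\lambda$. By induction and Lemma \ref{survive} with $B=1$, they are loxodromic in every $G_k$, and $F(u_0)=1$ in every $G_k$. In particular, they have infinite order in $Q$.

In a virtually cyclic group, the commutator of two elements of infinite order has finite order. So $Q$ is not virtually cyclic. Since $X$ is finite, a finite normal subgroup of $Q$ lifts to a finite normal subgroup of some $G_k$. This lift is centralized by a nontrivial power of $u_0$, so it lies in $F(u_0)=1$. Finally, if an elliptic subgroup of $G$ mapped onto $Q$, it would map onto some $G_k$. Then $G_k$ would be elliptic by Lemma \ref{lift}(3), although it contains the loxodromic element $u_0$.
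\end{proof}

To deduce Theorem \ref{main} we need the following known fact; compare \cite[Section 3]{CJY}.

\begin{lem}\label{relhyp}
The action of a finitely generated non-elementary relatively hyperbolic group on its relative Cayley graph is non-elementary, cobounded and acylindrical, and it has short loxodromics.
\end{lem}

\begin{proof}
The action is transitive on vertices and non-elementary, and it is acylindrical by \cite[Proposition 5.2]{Osi16}. The group also acts properly on a proper hyperbolic geodesic space, cocompactly on the complement of an invariant system of disjoint horoballs. We rescale this space to be $\delta$-hyperbolic. The two actions have the same loxodromic elements, namely the elements of infinite order that are not conjugate into a peripheral subgroup.

Let a finite set $Y$ generate a non-elementary subgroup. By (H5), we may assume that $Y$ moves a point of the second space by at most $L_0$. This point is not at depth greater than $L_0$ in a horoball, since otherwise $Y$ would preserve that horoball. Hence $Y$ is conjugate into a fixed finite set. This leaves finitely many sets $Y$ up to conjugacy, and each of them generates a subgroup containing a loxodromic element.
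\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The quotient of $G$ by its maximal finite normal subgroup is again non-elementary and relatively hyperbolic \cite{AMO}. So we may assume that $G$ has no nontrivial finite normal subgroups. By \cite{HNN}, we may replace $H$ with an infinite finitely generated group containing it, which is torsion-free if $H$ is. Let $\Lambda$ be an infinite torsion-free hyperbolic group with property (T), for instance a torsion-free uniform lattice in $Sp(2,1)$.

The free product $G*\Lambda*H$ is hyperbolic relative to $H$ and the peripheral subgroups of $G$. Its subgroups $G$ and $\Lambda$ are non-elementary, and $H$ is elliptic. A nontrivial finite subgroup of the free product fixes a unique vertex of the Bass--Serre tree, and its normalizer fixes the same vertex. Hence neither $G$ nor $\Lambda$ normalizes such a subgroup.

By Lemma \ref{relhyp}, Theorem \ref{general} applies to $G*\Lambda*H$ with $\Lambda_1=G$ and $\Lambda_2=\Lambda$. The resulting group $Q$ is infinite and has property (U). By (b), it is a quotient of $G$ and has property (T). By (a), it contains $H$, and it is torsion-free if $G$ and $H$ are.
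\end{proof}

\begin{proof}[Proof of Corollary \ref{tarski}]
Argue in the same way with the torsion-free hyperbolic group $G*\Lambda$ acting on its Cayley graph. Now the elliptic subgroups are trivial and $Q$ is torsion-free. So the only exceptions in Theorem \ref{general}(c) are sets generating cyclic subgroups, and \eqref{eqU} holds for all non-commuting pairs. Being infinite and Kazhdan, $Q$ is not abelian.

The last assertion follows as in \cite{OS}. Suppose that $|t^{-1}xt|_Y\le C$ for all $x\in X$, and that $Y$ moves a unit vector $\xi$ by at most $\varepsilon$. Then $X$ moves $\pi(t)\xi$ by at most $C\varepsilon$. Therefore
\begin{equation}\label{kaz}
\varkappa(Q,Y)\ge\varkappa(Q,X)/C ,
\end{equation}
and the right-hand side is positive by property (T).
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcg}]
The curve graph is hyperbolic, and the loxodromic mapping classes are exactly the pseudo-Anosov ones \cite{MM}. The action is cobounded, non-elementary and acylindrical \cite{Bow}. Mangahas \cite{Man} proved that if a subgroup contains a pseudo-Anosov element, then it contains one whose length, in any given generating set, is bounded in terms of the surface only. So the action has short loxodromics.

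Every finite normal subgroup lies in $F(g)$ for each loxodromic $g$, so there is a maximal one. By coboundedness, its orbits have uniformly bounded diameter. Dividing both the group and the space by this subgroup preserves all the properties above, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
By \cite[Corollary 1.3]{MO}, there is a finitely generated acylindrically hyperbolic group $G_1$ with the following property: for every $\varepsilon>0$, some finite generating set moves some unit vector $\xi\in\ell^2(G_1)$ by at most $\varepsilon$. By \cite[Theorem 1.1]{MO}, the groups $G_1$ and $\Lambda$ have a common acylindrically hyperbolic quotient $G$.

Let $Q$ be an infinite quotient of $G$, and let $\varphi\colon G_1\to Q$ be the induced epimorphism. The function
$$\eta(a)=\Big(\sum_{\varphi(g)=a}|\xi(g)|^2\Big)^{1/2}$$
is a unit vector of $\ell^2(Q)$, and $\|\varphi(g)\eta-\eta\|\le\|g\xi-\xi\|$ for all $g\in G_1$. Since $\ell^2(Q)$ has no nonzero invariant vectors, $\varkappa(Q)=0$. But $Q$ has property (T), so \eqref{kaz} shows that it does not have property (U).
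\end{proof}

\end{document}
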